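# The spherical functions of $B_2(q)/{}^2B_2(q)$ and $G_2(q)/{}^2G_2(q)$, with applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every $q$, the spherical functions of the symmetric spaces attached to the Suzuki groups and the small Ree groups. In the first case this gives the character table of the association scheme $\mathrm{Sp}_4(q)/\mathrm{Sz}(q)$, the subject of a research problem of Bannai and Song. In the second case the Hecke algebra is not commutative, and we also compute its two-dimensional representation. We deduce the intersection numbers of Ree–Tits ovoids.

## 1. Introduction

Let $G$ be a connected reductive group over $\overline{\mathbb F}_p$, and let $F$ be a Steinberg endomorphism whose square is a Frobenius map. Put $\Gamma=G^{F^2}$ and $H=G^F$. The *zonal spherical function* of $\chi\in\operatorname{Irr}(\Gamma)$ is
$$\omega_\chi(g)=|H|^{-1}\sum_{h\in H}\chi(gh).$$
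These functions are the characters of the Hecke algebra of $(\Gamma,H)$.

When $F$ is itself a Frobenius map, the spaces $\Gamma/H$ were studied by Gow [7] and Kawanaka [9]. Lusztig [13] computed the multiplicities $\omega_\chi(1)$ for groups with connected centre. Henderson [8] found the generic spherical functions for every $G$, and all of them for $\mathrm{GL}_n$.

For the Suzuki and Ree groups, $F$ is not a Frobenius map. Their actions on $\Gamma/H$ were studied by Lawther [10], and we claim no novelty for the ranks or the permutation characters. The character table of $\mathrm{Sp}_4(q)/\mathrm{Sz}(q)$ was proposed as a research problem by Bannai and Song [2]. We know of no published solution, and of no computation of the spherical functions for the Ree groups. Our purpose is to treat both families completely, by a single method.

We proceed as follows. In Section 2 we construct functions $R_{T,\psi}$ on $\Gamma/H$ and locate them among the Lusztig series of $\Gamma$. This part is valid for any $(G,F)$. The idea of combining convolution of character sheaves with the map $g\mapsto F(g)^{-1}$ is taken from [8]. In Section 3 we prove:

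**Theorem 1.1.** *Let $q$ be an odd power of $2$ (resp. $3$), let $\Gamma=B_2(q)$ (resp. $G_2(q)$), and let $H$ be its Suzuki (resp. Ree) subgroup.*

1. *In type $B_2$, the character $\operatorname{Ind}_H^\Gamma1$ has $q+3$ constituents, all of multiplicity one.*
2. *In type $G_2$, it has $q+2$ constituents of multiplicity one and one constituent of multiplicity two.*
3. *The non-trivial zonal spherical functions are the functions $R_{T,\psi}/R_{T,\psi}(1)$ with $\psi^2\ne1$ (Table 2), and those given in Tables 3 and 4. Table 4 also gives all the spherical matrix coefficients of the constituent of multiplicity two.*

Section 4 contains two applications, to association schemes and to ovoids. We do not determine the spherical functions of $F_4(q)/{}^2F_4(q)$.

## 2. Generalities

### 2.1. Spherical functions

Put $F'(g)=F(g)^{-1}$ and $X=\{x\in G\mid F'(x)=x\}$. By Lang's theorem, $g\mapsto gF(g)^{-1}$ identifies $\Gamma/H$ with $X$, and $H$ acts on $X$ by conjugation.

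Let $\mathcal H$ be the space of $H$-invariant functions on $X$. We also view them as bi-invariant functions on $\Gamma$. We set
$$\langle\phi,\phi'\rangle=|H|^{-1}\sum_{x\in X}\phi(x)\overline{\phi'(x)}.$$
The automorphism $\sigma=F|_\Gamma$ acts on $X$ by inversion. We call $\phi$ *even* or *odd* according as $\phi(x^{-1})=\pm\phi(x)$.

Let $V_\chi$ afford $\chi$, and put $m_\chi=\dim V_\chi^H$. Let $\mathcal H_\chi$ be the span of the matrix coefficients between vectors of $V_\chi^H$. We use the following standard facts.

- We have $\mathcal H=\bigoplus_\chi\mathcal H_\chi$, an orthogonal sum, and $\dim\mathcal H_\chi=m_\chi^2$.
- The matrix coefficients in an orthonormal basis of $V_\chi^H$ are orthogonal. Each has squared norm $|X|/(|H|\chi(1))$.
- We have $\sum_\chi\chi(1)\omega_\chi=|X|\delta_1$.
- If $m_\chi=1$, then $|x^H|\,\omega_\chi(x)$ is an eigenvalue of an integer matrix.

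The projection onto $\mathcal H_\chi$ is $\phi\mapsto\chi(1)|\Gamma|^{-1}\chi\star\phi$, where
$$(f\star\phi)(x)=\sum_{y\in\Gamma}f(y)\,\phi(y^{-1}xF(y)).$$

### 2.2. A trace formula

All complexes are constructible $\overline{\mathbb Q}_\ell$-complexes. We identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$, and traces are alternating sums.

**Lemma 2.1.** *Let $\Theta$ be an endomorphism of a quasi-projective variety $Y$ such that $\Theta^2$ is the Frobenius map of an $\mathbb F_q$-structure. Let $M$ be a complex on $Y$ with a morphism $\Theta^*M\to M$. Then*
$$\sum_{y\in Y^\Theta}\operatorname{Tr}(\Theta,M_y)=\operatorname{Tr}(\Theta,H_c^*(Y,M)).$$

**Proof —** Take a projective compactification $Y_1$ of $Y$ over $\mathbb F_q$. Let $\overline Y$ be the closure of the graph of $\Theta$ in $Y_1\times Y_1$. Then $(y,y')\mapsto(y',\mathrm{Fr}\,y)$ extends $\Theta$ to $\overline Y$. Extend $M$ by zero.

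Let $Z$ be the boundary or a fixed point. Let $I$ be its ideal, and let $I_1$ be the ideal generated by $\Theta^*I$. Then $\Theta^*I_1\subset I^q$. The ideal $J=I^3+I_1^2$ has zero set $Z$, and
$$\Theta^*J\subset I_1^3+I^4\subset J,\qquad(I_1^3+I^4)^4\subset J^5.$$
So $\Theta$ is contracting near the subscheme defined by $J$, in the sense of [15, §2.1]. By [15, Theorem 2.1.3], the local terms of the Lefschetz–Verdier formula along $Z$ are those of $M|_Z$. They vanish on the boundary, and they equal $\operatorname{Tr}(\Theta,M_y)$ at a fixed point $y\in Y$. $\square$

### 2.3. The functions $R_{T,\psi}$

Let $\mathcal L$ be a Kummer local system on a maximal torus $T$, and let $B\supset T$ be a Borel subgroup. Pull $\mathcal L$ back to $\{(g,bB)\mid b^{-1}gb\in B\}$, and let $K(T,\mathcal L)$ be its direct image on $G$.

Up to a shift, this complex is the intermediate extension of its restriction to the regular semisimple elements. There it is the direct image of $\mathcal L$ from
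$$\{(g,bT)\mid b^{-1}gb\in T_{\rm reg}\}.$$
Suppose that $T$ and $\mathcal L$ are $F^2$-stable, and that $\mathcal L$ has trace function $\theta\in\operatorname{Irr}(T^{F^2})$. Then the trace function of $K(T,\mathcal L)$ on $\Gamma$ is the Deligne–Lusztig character $R_T^\theta$. This is due to Lusztig [12] for large $q$ and to Shoji [14, Theorem 5.5] in general.

Now let $T$ be $F$-stable and put $T^-=T\cap X$. Each $\psi\in\operatorname{Irr}(T^-)$ is the trace function of an $F'$-stable Kummer local system $\mathcal L$. The corresponding character of $T^{F^2}$ is
$$\theta_\psi(t)=\psi(tF(t)^{-1}).$$
The map $(g,bT)\mapsto(F'(g),F(b)T)$ gives an isomorphism $F'^*K(T,\mathcal L)\simeq K(T,\mathcal L)$. We denote its trace function by $R_{T,\psi}\in\mathcal H$. We write $Q_T^G$ for the restriction of $R_{T,1}$ to the unipotent elements.

**Proposition 2.2.** *Let $x=su$ be the Jordan decomposition of $x\in X$, and put $C=C_G^\circ(s)$. Then $s,u\in X$, the group $C$ is $F$-stable, and*
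$$R_{T,\psi}(su)=\frac1{|C^F|}\sum_{h\in H,\ h^{-1}sh\in T}\psi(h^{-1}sh)\,Q^C_{hTh^{-1}}(u).$$

**Proof —** The first assertions follow from uniqueness of the Jordan decomposition. For the formula we use two isomorphisms from [11, §8], neither of which involves a rational structure.

Near $sC_{\rm uni}$, the restriction of $K(T,\mathcal L)$ to $C$ is the direct sum of the analogous complexes on $C$ for the pairs $({}^bT,{}^b\mathcal L)$. Here $b$ runs over $C\backslash\{b\mid b^{-1}sb\in T\}$. On an étale neighbourhood of $sC_{\rm uni}$, each summand is the translate by $s$ of the complex for the constant sheaf, tensored with $\mathcal L_{b^{-1}sb}$.

Both isomorphisms are intermediate extensions of the evident ones over the regular semisimple elements. They commute with $F'$ there, because $F'(sv)=sF'(v)$ for $v\in C$. Hence they commute with $F'$ everywhere.

Only the $F$-stable cosets $Cb$ contribute to the trace. Each of these contains $|C^F|$ elements of $H$. $\square$

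Let $\mathcal E(T,\theta)$ denote the geometric Lusztig series of $\Gamma$ attached to $(T,\theta)$.

**Theorem 2.3.** *We have $R_{T,\psi}\in\bigoplus_{\chi\in\mathcal E(T,\theta_\psi)}\mathcal H_\chi$.*

**Proof —** Let $\mathcal E'$ be another series. The regular character of $\Gamma$ is a combination of Deligne–Lusztig characters, and distinct series are disjoint [3]. So $\sum_{\chi\in\mathcal E'}\chi(1)\chi$ is a combination of characters $R_{T'}^{\theta'}$ whose pairs $(T',\mathcal L')$ are not $G$-conjugate to $(T,\mathcal L)$. It suffices to show that $R_{T'}^{\theta'}\star R_{T,\psi}=0$.

Put $K=K(T,\mathcal L)$ and $K'=K(T',\mathcal L')$. We first show that the convolution $K'*K$, taken with compact supports, is zero. Its stalk at $z$ is the cohomology of a rank one local system on
$$\{(B_1,B_2,y_1,y_2)\mid y_i\in B_i,\ y_1y_2=z\}.$$
A non-empty fibre over $(B_1,B_2)$ is a torsor under $B_1\cap B_2$. On this fibre the local system comes from the quotient torus, where it is the ratio of a conjugate of $\mathcal L'$ and a conjugate of $\mathcal L$. This ratio is non-trivial, so the fibre has no cohomology with compact supports. Thus $K'*K=0$.

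Fix $x\in X$. On $G\times G$ consider the map $\Theta(y,v)=(F(v),F(y))$ and the complex $M$ with stalks
$$M_{(y,v)}=K'_y\otimes K_{y^{-1}xv}\otimes K'_{F(v)}.$$
The map $\Theta$ replaces $y^{-1}xv$ by $F'(y^{-1}xv)$. Interchanging the outer factors therefore gives $\Theta^*M\simeq M$.

The fixed points of $\Theta$ are the pairs $(y,F(y))$ with $y\in\Gamma$. At such a point the two outer factors together contribute the trace of $F^2$ on $K'_y$. So the trace on the stalk is $R_{T'}^{\theta'}(y)\,R_{T,\psi}(y^{-1}xF(y))$.

For fixed $v$, integration over $y$ gives $(K'*K)_{xv}\otimes K'_{F(v)}=0$. Hence $H_c^*(G\times G,M)=0$, and Lemma 2.1 concludes the proof. $\square$

### 2.4. The Suzuki and Ree groups

From now on $G$ is simply connected, of type $B_2$ with $p=2$ or of type $G_2$ with $p=3$. The map $F$ interchanges long and short roots, and $\Gamma=G(q)$. Put $k=2$ in type $B_2$ and $k=3$ in type $G_2$, and set
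$$r=\sqrt{pq},\qquad n=q^k+1,\qquad\Phi_3=q^2+q+1,\qquad\Phi_6=q^2-q+1.$$
The Weyl group $W$ is dihedral of order $4k$. We have
$$|H|=q^k(q-1)n,\qquad|X|=q^k(q+1)(q^k-1).$$

For an $F$-stable maximal torus $T$, put $W_T=N_G(T)^F/T^F$. The map $F$ acts on the character group of $T$ as $\sqrt q$ times an isometry. There are $k+1$ classes of such tori.

- For the maximally split torus $T_*$, the isometry is a reflection. We have $|T_*^F|=|T_*^-|=q-1$ and $|W_{T_*}|=2$.
- For the other tori $T_a$, it is a rotation and $F$ has trace $a$. Here $a=\pm r$, and also $a=0$ in type $G_2$. We have $|T_a^F|=q+1-a$, $|T_a^-|=q+1+a$ and $|W_{T_a}|=2k$.

In type $G_2$, the group $T_*^-$ contains one involution, and $T_0^-$ contains three, which are permuted transitively by $W_{T_0}$. All the other groups $T^-$ have odd order.

**Lemma 2.4.** *If $t\in T^-$ and $t^2\neq1$, then $t$ is regular. If $\psi^2\ne1$, then $\mathcal L$ has trivial stabilizer in $W$.*

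**Proof —** Centralizers of semisimple elements are connected in $G$ and in its dual. The set of roots trivial on $t$ is permuted by $F$. If it is non-empty, it therefore contains a long root and a short root. Two such roots span a sublattice of index at most $2$ in the root lattice, and $G$ has trivial centre. Hence $t^2=1$. The same argument with coroots applies to $\mathcal L$. $\square$

## 3. The spherical functions

### 3.1. The orbits of $H$ on $X$

**Proposition 3.1.** *The orbits of $H$ on $X$ are those of Table 1. There are $q+3$ orbits in type $B_2$ and $q+6$ in type $G_2$.*

**Proof —** We have $F'(gxg^{-1})=F(g)F'(x)F(g)^{-1}$. So Lang's theorem applies to every $F'$-stable class of $G$. Such a class contains a point $x\in X$, and its $H$-orbits in $X$ correspond to the $F$-classes of $C_G(x)/C_G^\circ(x)$. The stabilizer of $x$ is $C_G(x)^F$.

The regular semisimple orbits correspond to the $W_T$-orbits on $\{t\in T^-\mid t^2\ne1\}$. Their number is $q-1$ in type $B_2$ and $q-2$ in type $G_2$.

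For the remaining classes we use [4, 5]. The two classes of root elements are interchanged by $F'$. The other non-trivial unipotent classes are those of elements $u_i$, $0\le i<k$, whose varieties $\mathcal B_{u_i}$ of fixed Borel subgroups have dimension $i$. The group $C_G^\circ(u_i)$ is unipotent of dimension $2i+2$, so it has $q^{i+1}$ fixed points.

In type $B_2$, the component groups of $u_1,u_0$ have orders $1,2$. In type $G_2$, those of $u_2,u_1,u_0$ have orders $1,2,3$. The group of order $3$ is generated by the image of $u_0$. Thus $F$ inverts it, and it has a single $F$-class.

Finally, $G_2$ has one class of involutions $j$. The group $C_G(j)$ is connected, with two factors of type $A_1$ interchanged by $F$. It contributes the orbit of $j$ and two orbits $ju^\pm$ with $u^\pm$ regular unipotent in $C_G(j)$. $\square$

Since $-1\in W_T$, the only orbits that inversion can move are the pairs marked $\pm$ in Table 1.

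### 3.2. The values of $R_{T,\psi}$

**Proposition 3.2.** *The values of $R_{T,\psi}$ are those of Table 2. These functions are even. They are orthogonal for pairs $(T,\psi)$ that are not $H$-conjugate, and*
$$\langle R_{T,\psi},R_{T,\psi}\rangle=|\mathrm{Stab}_{W_T}(\psi)|\,\frac{|T^-|}{|T^F|}.\tag{1}$$

**Proof —** For $T=T_*$ and $\psi=1$, the isomorphism of §2.3 is induced by $(g,B)\mapsto(F'(g),F(B))$. For another torus it is composed with the Springer action of an element $w\in W$. So $Q_T^G(u)$ is the trace of $Fw$ on $H^*(\mathcal B_u)$. The restriction map from the cohomology of the flag variety $\mathcal B$ commutes with $F$ and with $W$.

The variety $\mathcal B_{u_i}$ has no odd cohomology, and its Poincaré polynomial is $1+2z+\dots+2z^i$. This follows from [11, Theorem 24.8] and the values of the permutation character on flags in [4, 5].

For $0<l\le i$, the $W$-module $H^{2l}(\mathcal B)$ is irreducible of dimension $2$. It restricts non-trivially to $\mathcal B_{u_i}$, as the power of an ample class shows. Hence $H^*(\mathcal B_{u_i})=H^{\le2i}(\mathcal B)$.

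In the coinvariant algebra, the traces in degrees $l=1,2$ are $0,0$ for $T_*$, and $a,\ a^2-2q$ for $T_a$. The total trace is $\pm|H|/(q^k|T^F|)$, with the plus sign only for $T_*$. This gives the unipotent columns.

The flag variety of $C_G(j)$ is $\mathbb P^1\times\mathbb P^1$. The same argument gives $1+q$ or $1-q$ at the identity, and $1$ at the regular unipotent elements. Proposition 2.2 now yields the rest of the table.

To compute scalar products, group the elements of $X$ by the class of their semisimple part $s$. By Tables 1 and 2, each class contributes $0$ if the two tori are not conjugate. For a single torus $T$ it contributes
$$|T^F|^{-1}\sum_{t\in T^-,\ t\sim s}\ \sum_{w\in W_T}\psi(t)\overline{\psi'(wt)}.$$
Summing over $s$ gives the orthogonality relations. $\square$

### 3.3. The constituents

Let $P=n(q+1)(q^k-1)/(q-1)$ be the number of flags of $\Gamma$. The permutation module on flags is $\bigoplus_EV_E\otimes E$, where $E$ runs over the simple modules of the Iwahori–Hecke algebra. All these modules can be realized over $\mathbb R$. We write $\tau_w$ for the standard basis of the algebra.

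We single out the following unipotent characters.

- In type $B_2$, let $\chi',\chi''$ correspond to the two one-dimensional modules other than the index and the sign. They are interchanged by $\sigma$.
- In type $G_2$, let $\chi_0$ correspond to the two-dimensional module on which $\tau_{w_0}=q^3$.

These characters have degree $d=\lambda n/2$, where $\lambda=q$ in type $B_2$ and $\lambda=q(q+1)$ in type $G_2$.

Let $\xi=\sum_E\xi_E$ be the indicator function of the $n$ flags fixed by $F$.

**Lemma 3.3.** *Let $(e_i)$ be an orthonormal basis of $E$. Then $\xi_E=\sqrt{c_E}\sum_iv_i\otimes e_i$ for a constant $c_E\geq0$, with the $v_i$ orthonormal in $V_E^H$ if $c_E\neq0$. The number $Pc_E/n^2$ equals $1$ for the trivial character, $q^k$ for $\mathrm{St}$, and $\lambda$ for $\chi',\chi'',\chi_0$. It is $0$ otherwise.*

**Proof —** Let $A\in\operatorname{End}(E)$. By the Schur relations [6, Chapter 7], the operator that is $1\otimes A$ on $V_E\otimes E$ and zero elsewhere equals
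$$\frac{\dim V_E}{P}\sum_wq^{-\ell(w)}\operatorname{Tr}(A\tau_{w^{-1}},E)\,\tau_w.$$
Two distinct $F$-stable flags are opposite. So $(\tau_w\xi,\xi)$ is $n$ for $w=1$, is $nq^k$ for $w=w_0$, and is $0$ otherwise.

The element $\tau_{w_0}$ is central and acts on $E$ by a scalar $z_E$. Therefore
$$((1\otimes A)\xi_E,\xi_E)=c_E\operatorname{Tr}A,\qquad c_E=\frac{n\dim V_E}{P}(1+q^{-k}z_E).$$
This proves the first assertion. The scalar $z_E$ is $q^{2k}$ for the index, $1$ for the sign, $q^k$ for $\chi',\chi'',\chi_0$, and $-q^k$ otherwise. $\square$

**Proposition 3.4.** *The constituents of $\operatorname{Ind}_H^\Gamma1$ are the following.*

1. *The characters $\pm R_T^{\theta_\psi}$ with $\psi^2\neq1$. They have multiplicity one and spherical function $R_{T,\psi}/R_{T,\psi}(1)$.*
2. *In type $B_2$, the characters $1,\mathrm{St},\chi',\chi''$, with multiplicity one.*
3. *In type $G_2$, the characters $1,\mathrm{St}$ with multiplicity one, $\chi_0$ with multiplicity two, and two characters of multiplicity one in the series attached to the involutions of the dual group.*

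**Proof —** If $\psi^2\ne1$, Lemma 2.4 shows that $\mathcal E(T,\theta_\psi)$ consists of the single character $\pm R_T^{\theta_\psi}$.

Suppose that $g\in G$ conjugates one such pair $(T,\mathcal L)$ to another. Then $g^{-1}F(g)$ normalizes $T$ and fixes $\mathcal L$, so it lies in $T$. By Lang's theorem we may take $g\in H$. Thus the $H$-classes of these pairs give distinct characters. Their number is $q-1$ in type $B_2$ and $q-2$ in type $G_2$. By Theorem 2.3, each contributes at least $1$ to $\dim\mathcal H$.

In type $G_2$, the quadratic characters of $T_*^-$ and $T_0^-$ give two independent functions belonging to the series of the involutions.

By Lemma 3.3, the unipotent characters contribute at least $4$ in type $B_2$, and at least $1+1+4$ in type $G_2$.

These lower bounds add up to $q+3$ and $q+6$ respectively. By Proposition 3.1, all of them are equalities. $\square$

### 3.4. The unipotent constituents

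Put $\Sigma=\omega_{\chi'}+\omega_{\chi''}$ in type $B_2$, and $\Sigma=\omega_{\chi_0}$ in type $G_2$.

In type $G_2$, the automorphism $\sigma$ acts on the component $V_E\otimes E$ of $\chi_0$ as $\sigma_V\otimes\sigma_E$. Here $\sigma_E$ is a reflection interchanging the $q$-eigenlines of the two generators $\tau_s,\tau_{s'}$. Take an eigenbasis $e_+,e_-$ of $\sigma_E$.

Since $\sigma$ fixes $\xi$, the corresponding basis $v_+,v_-$ of $V_E^H$ consists of eigenvectors of $\sigma_V$ with opposite eigenvalues. Let $\Omega_{\pm\pm}$ be the four matrix coefficients in this basis. The diagonal ones are even and the other two are odd. We have $\Sigma=\Omega_{++}+\Omega_{--}$, and we put $\Delta=\Omega_{++}-\Omega_{--}$.

In both types, the even part of the unipotent summand of $\mathcal H$ has dimension $k+1$. By Theorem 2.3 and Proposition 3.2, the functions $R_{T,1}$ form a basis of it. We write its elements as
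$$f=\sum_T\frac{f[T]}{|W_T|}\,R_{T,1}.$$
The constant function $1$ has all its coordinates $f[T]$ equal to $1$.

**Proposition 3.5.** *We have*
$$\omega_{\rm St}[T_*]=q^{-k},\qquad\omega_{\rm St}[T_a]=-q^{-k}\,\frac{q+1-a}{q+1+a},$$
$$\Sigma[T_*]=\frac4n,\qquad\Sigma[T_a]=\frac{-2a}{\lambda(q+1+a)}.$$

**Proof —** Let $x=gF(g)^{-1}$. Then $(g\xi,\xi)$ is the number of $F$-stable Borel subgroups containing $x$. This number is $R_{T_*,1}(x)$, by Lemma 2.1 applied to $\mathcal B_x$. Lemma 3.3 and Proposition 3.4 therefore give
$$1+q^k\omega_{\rm St}+\lambda\Sigma=\frac P{n^2}\,R_{T_*,1}.\tag{2}$$

The unipotent component of $|X|\delta_1$ is $D=1+q^{2k}\omega_{\rm St}+d\Sigma$. It satisfies $\langle D,R_{T,1}\rangle=|X|R_{T,1}(1)/|H|$. By (1), this means that
$$D[T_*]=\frac Pn,\qquad D[T_a]=-\frac{(q+1)(q^k-1)}{q+1+a}.$$
Subtracting $n/2$ times (2) from $D$, we obtain
$$\frac{q^k-1}2\,(q^k\omega_{\rm St}-1)=D-\frac P{2n}R_{T_*,1}.$$
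This determines $\omega_{\rm St}$. Equation (2) then determines $\Sigma$, since $P=n^2+2\lambda n$. $\square$

For each pair of orbits marked $\pm$, consider the function equal to $\pm1$ on these orbits and to $0$ elsewhere. Call it $f_0$ for $u_0^\pm$ in type $B_2$. In type $G_2$, call it $f_1$ for $u_1^\pm$ and $f_j$ for $ju^\pm$. Their squared norms are $1/q$, $1/q^2$ and $1/q$ respectively.

**Proposition 3.6.** *After a suitable choice of the labels $\pm$, we have*
$$\omega_{\chi'}-\omega_{\chi''}=\frac{2(q+1)}n f_0$$
*in type $B_2$. In type $G_2$, we have $\Delta[T_*]=0$ and*
$$\Delta[T_0]=\frac{-4(q+1)}{n\sqrt q},\qquad\Delta[T_a]=\frac{2(q+1-a)}{n\sqrt q}\quad(a=\pm r),$$
$$\Omega_{+-}+\Omega_{-+}=\frac{2\sqrt{\Phi_3}}n f_j,\qquad\Omega_{+-}-\Omega_{-+}=\frac{2\sqrt{q\Phi_3}}n f_1.$$

**Proof —** The functions $\omega_{\chi'}-\omega_{\chi''}$, $\Delta$ and $\Omega_{+-}\pm\Omega_{-+}$ are real. Each has squared norm $2|X|/(|H|d)$. This number is $4(q+1)^2/(qn^2)$ in type $B_2$ and $4\Phi_3/(qn^2)$ in type $G_2$. So it suffices to determine each function up to a scalar.

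The function $\omega_{\chi'}-\omega_{\chi''}$ is odd, hence a multiple of $f_0$.

The function $\Delta$ is orthogonal to $1$, $\omega_{\rm St}$ and $\Sigma$. Hence it is orthogonal to $R_{T_*,1}$ and to $D$. Put $y_a=\Delta[T_a]/(q+1-a)$. By (1), these conditions give
$$\Delta[T_*]=0,\qquad\sum_ay_a=0,\qquad\sum_aay_a=0.$$
Thus $(y_r,y_0,y_{-r})=(y,-2y,y)$ for some $y$. Then $\langle\Delta,\Delta\rangle=y^2\Phi_3$, so $y=\pm2/(n\sqrt q)$.

Finally, let $x\in X$ have odd order, and let $g$ be its square root in $\langle x\rangle$. Then $g$ represents $x$, and $g^{-1}$ represents $x^{-1}$. Therefore
$$\Omega_{-+}(x)=\Omega_{+-}(x^{-1})=-\Omega_{+-}(x).$$
The odd function $\Omega_{+-}+\Omega_{-+}$ thus vanishes on $u_1^\pm$, so it is a multiple of $f_j$. The odd function $\Omega_{+-}-\Omega_{-+}$ is orthogonal to it, so it is a multiple of $f_1$. $\square$

### 3.5. The two remaining constituents in type $G_2$

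Let $\varepsilon$ and $\varepsilon'$ be characters of order $2$ of $T_*^-$ and $T_0^-$. Put
$$S_1=\tfrac12(R_{T_*,\varepsilon}+R_{T_0,\varepsilon'}),\qquad S_2=\tfrac12(R_{T_*,\varepsilon}-R_{T_0,\varepsilon'}).$$

**Proposition 3.7.** *The two remaining constituents $\chi_1,\chi_2$ have degrees $\Phi_3\Phi_6$ and $q^2\Phi_3\Phi_6$. Their spherical functions are $S_1/\Phi_6$ and $S_2/(q\Phi_6)$.*

**Proof —** By (1), the functions $S_1,S_2$ form an orthonormal basis of $\mathcal H_{\chi_1}\oplus\mathcal H_{\chi_2}$. They satisfy $S_1(1)=\Phi_6$ and $S_2(1)=q\Phi_6$. Projecting $|X|\delta_1$ onto this space and evaluating at $1$ gives
$$\chi_1(1)+\chi_2(1)=(1+q^2)\Phi_3\Phi_6.$$
The four characters of the series have degrees $\Phi_3\Phi_6$ times $1,q,q,q^2$. This identifies $\chi_1$ and $\chi_2$. Both are real, since each is the only character of its degree in the series.

Write $\Phi_6\omega_{\chi_1}=\alpha S_1+\beta S_2$ with $\alpha,\beta$ real. The value at $1$ and the norm give $\alpha+q\beta=1$ and $\alpha^2+\beta^2=1$. Hence $\alpha=1$ or $\alpha=(1-q^2)/(1+q^2)$.

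At $x=ju^+$ we have $S_1(x)=-1$ and $S_2(x)=0$. So
$$|x^H|\,\omega_{\chi_1}(x)=-\alpha q^2(q^2-1)/2$$
must be an algebraic integer. Now $q^2+1$ has an odd prime factor, and this prime does not divide $q(q^2-1)$. This excludes the second value of $\alpha$. So $\omega_{\chi_1}=S_1/\Phi_6$, and $\omega_{\chi_2}$ follows by orthogonality. $\square$

Substituting Table 2 into Propositions 3.5, 3.6 and 3.7 gives Tables 3 and 4. Together with Proposition 3.4, this proves Theorem 1.1.

## 4. Consequences

### 4.1. Character tables of association schemes

**Theorem 4.1.**

1. *The scheme $\mathrm{Sp}_4(q)/\mathrm{Sz}(q)$ is symmetric, of rank $q+3$. Its character table has entries $|x^H|\,\omega_\chi(x)$, given by Tables 1, 2 and 3.*
2. *The scheme $G_2(q)/{}^2G_2(q)$ is not commutative. Adjoining $\sigma$ to the group gives a symmetric scheme of rank $q+4$. Its spherical functions are the $\omega_\chi$ with $m_\chi=1$, together with $(\Sigma\pm\Delta)/2$.*

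**Proof —** In type $B_2$, the Hecke algebra is commutative and all its characters are real. In type $G_2$, adjoining $\sigma$ replaces $\mathcal H$ by its even part. This replaces the single block of $2\times2$ matrices by its diagonal. The resulting algebra is commutative, with real characters. $\square$

### 4.2. Intersections of ovoids

Let $O$ be the set of the $n$ absolute points of the polarity $\sigma$. It is the Suzuki–Tits ovoid of the symplectic quadrangle, or the Ree–Tits ovoid of the split Cayley hexagon. In type $B_2$, the following intersection numbers go back to Bagchi and Sastry [1].

**Theorem 4.2.** *In both types, $|O\cap gO|\in\{1,\ q+1,\ 2q+1,\ q+1\pm r\}$ for all $g\in\Gamma\setminus H$. More precisely, with $x=gF(g)^{-1}$, the number $|O\cap gO|$ equals:*

- *$1$, if $x$ is unipotent and not regular;*
- *$q+1-a$, if $x$ is a regular element of $T_a^-$;*
- *$1$ on one orbit and $2q+1$ on the other, for the pair $u_0^\pm$ in type $B_2$ and for the pair $ju^\pm$ in type $G_2$;*
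- *$q+1$ in all other cases.*

**Proof —** The indicator function of $O$ is the image of $\xi$ in the permutation module on points. In that module, each $E$ is replaced by the $q$-eigenspace of one generator $\tau_s$.

By Lemma 3.3, the indicator is the sum of a constant, of squared norm $n/(\lambda+1)$, and a vector in a single irreducible component. Hence
$$|O\cap gO|=\frac n{\lambda+1}\bigl(1+\lambda(gv,v)\bigr)$$
for some $H$-fixed unit vector $v$. In type $B_2$, the function $(gv,v)$ is $\omega_{\chi'}$ or $\omega_{\chi''}$, and Table 3 gives the result.

In type $G_2$, let $\cos\gamma\,e_++\sin\gamma\,e_-$ span the $q$-eigenline of $\tau_s$. Then we may take $v=\cos\gamma\,v_++\sin\gamma\,v_-$. Since $\sigma_E$ interchanges the two $q$-eigenlines,
$$\cos^22\gamma=\frac{\operatorname{Tr}((\tau_s+1)(\tau_{s'}+1),E)}{(q+1)^2}=\frac q{(q+1)^2}.$$
We also have
$$2(gv,v)=\Sigma+\cos2\gamma\,\Delta+\sin2\gamma\,(\Omega_{+-}+\Omega_{-+}).$$
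Put $\Sigma_0=n\Sigma/2$ and $\Delta_0=n\sqrt q\,\Delta/2$. Then, for fixed signs $\eta$ and $\eta'$,
$$\Phi_3\,|O\cap gO|=n+q(q+1)\Sigma_0+\eta q\Delta_0+\eta'q\Phi_3f_j.$$
At $u_2$, the right-hand side is $\Phi_3+(1+\eta)q^3$. Divisibility by $\Phi_3$ forces $\eta=-1$. The result now follows from Table 4. $\square$

## Appendix

In the tables, $t_*$ and $t_a$ denote regular elements of $T_*^-$ and $T_a^-$, taken modulo $W_T$.

**Table 1.** The orbits of $H$ on $X$, with the orders of the stabilizers.

| Type | $1$ | $u_2$ | $u_1$ | $u_0$ | $j$ | $ju$ | $t_*$ | $t_a$ |
|---|---|---|---|---|---|---|---|---|
| $B_2$ | $\lvert H\rvert$ | – | $q^2$ | $2q$ (two orbits $\pm$) | – | – | $q-1$ | $q+1-a$ |
| $G_2$ | $\lvert H\rvert$ | $q^3$ | $2q^2$ (two orbits $\pm$) | $q$ | $q(q^2-1)$ | $2q$ (two orbits $\pm$) | $q-1$ | $q+1-a$ |

**Table 2.** The functions $R_{T,\psi}$. Here $s_\psi$ is the sum of the values of $\psi$ on the involutions of $T^-$. The function vanishes on the regular elements of the other classes of tori. For $\psi^2\ne1$, the corresponding constituent has degree $|\Gamma|_{p'}/(|T^F||T^-|)$.

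| $T$ | $1$ | $u_2$ | $u_1$ | $u_0$ | $j$ | $ju$ | regular $t\in T^-$ |
|---|---|---|---|---|---|---|---|
| $T_*$ | $n$ | $1$ | $1$ | $1$ | $(1+q)s_\psi$ | $s_\psi$ | $\sum_{w\in W_T}\psi(wt)$ |
| $T_a$ | $-\frac{n(q-1)}{q+1-a}$ | $1+a+a^2-2q$ | $1+a$ | $1$ | $(1-q)s_\psi$ | $s_\psi$ | $\sum_{w\in W_T}\psi(wt)$ |

**Table 3.** The remaining spherical functions in type $B_2$, where $n=q^2+1$.

| | $1$ | $u_1$ | $u_0^\pm$ | $t_*$ | $t_a$ |
|---|---|---|---|---|---|
| $q^2\omega_{\rm St}$ | $q^2$ | $2q^2/n$ | $-2q/n$ | $1$ | $-\frac{q+1-a}{q+1+a}$ |
| $n\,\omega_{\chi'}$ | $n$ | $1-q$ | $2\pm(q+1)$ | $2$ | $2-\frac{a(q+1)}q$ |
| $n\,\omega_{\chi''}$ | $n$ | $1-q$ | $2\mp(q+1)$ | $2$ | $2-\frac{a(q+1)}q$ |

**Table 4.** The remaining spherical functions in type $G_2$, where $n=q^3+1$. Here $\kappa(t)=3$ if $t$ has odd order, and $\kappa(t)=-1$ otherwise.

| | $1$ | $u_2$ | $u_1^\pm$ | $u_0$ | $j$ | $ju^\pm$ | $t_*$ | $t_0$ | $t_a\ (a=\pm r)$ |
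|---|---|---|---|---|---|---|---|---|---|
| $q^3\omega_{\rm St}$ | $q^3$ | $0$ | $2q^2/\Phi_6$ | $-2q/\Phi_6$ | $q$ | $0$ | $1$ | $-1$ | $-\frac{q+1-a}{q+1+a}$ |
| $\Phi_6\,\omega_{\chi_1}$ | $\Phi_6$ | $1-q$ | $1$ | $1$ | $-1$ | $-1$ | $\varepsilon(t_*)$ | $\kappa(t_0)$ | $0$ |
| $q\Phi_6\,\omega_{\chi_2}$ | $q\Phi_6$ | $q$ | $0$ | $0$ | $-q$ | $0$ | $\varepsilon(t_*)$ | $-\kappa(t_0)$ | $0$ |
| $\frac n2\Sigma$ | $n$ | $1$ | $1-q$ | $2$ | $q+1$ | $1$ | $2$ | $0$ | $3-\frac{a(q+1)}q$ |
| $\frac{n\sqrt q}2\Delta$ | $0$ | $q^2$ | $-q$ | $0$ | $q^2-1$ | $-q-1$ | $0$ | $-2q-2$ | $q+1-a$ |
| $n\,\Omega_{+-}$ | $0$ | $0$ | $\pm\sqrt{q\Phi_3}$ | $0$ | $0$ | $\pm\sqrt{\Phi_3}$ | $0$ | $0$ | $0$ |
| $n\,\Omega_{-+}$ | $0$ | $0$ | $\mp\sqrt{q\Phi_3}$ | $0$ | $0$ | $\pm\sqrt{\Phi_3}$ | $0$ | $0$ | $0$ |
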